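\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\poi}{\mathsf{Poi}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\reg}{\mathsf{Regret}}
\newcommand{\totreg}{\mathsf{TotRegret}}
\newcommand{\hn}{\mathsf{h}_n}
\newcommand{\rn}{\mathsf{r}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indc}[1]{\mathbf{1}\{#1\}}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Poisson empirical Bayes under moment constraints:\\ The NPMLE is minimax without logarithmic factors}
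\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Poisson empirical Bayes model, one estimates $n$ means drawn from an unknown prior and competes with the oracle that knows this prior. For priors with a bounded $p$th moment, Shen and Wu \cite{SW} showed that the optimal total regret is $n^{3/(2p+1)}$ up to logarithmic factors. Their lower bound and their guarantee for the nonparametric maximum likelihood estimator (NPMLE) differ by a factor $(\log n)^{24}$.

We close this gap. For every $p\ge1$ and every moment bound $M_p\ge1/n$, the minimax total regret is of the exact order $\min\{(nM_p)^{3/(2p+1)},nM_p^{1/p}\}$. The NPMLE attains it with no constraint, regularization or tuning. Any other $g$-modeling method with the optimal Hellinger rate also attains it, once its Bayes rule is prevented from moving an observation too far. In contrast, the usual regularization of the denominator costs exactly one logarithm in the worst case, and without regularization the regret can be infinite. The last fact answers a question of Shen and Wu. We also determine the exact minimax Hellinger rate for Poisson mixtures for every $p>0$, and extend the guarantee for the NPMLE to the compound setting. The proofs use a piecewise polynomial approximation of bounded degree in place of metric entropy.
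\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Empirical Bayes (EB), which goes back to Robbins \cite{Robbins}, solves many similar estimation problems at once by learning their common prior. In the Poisson model, $\theta_1,\dots,\theta_n$ are independent draws from an unknown distribution $G$ on $\R_+$. Given these, we observe independent $Y_i\sim\poi(\theta_i)$. Writing $\poi(y;\theta)=e^{-\theta}\theta^y/y!$, the marginal pmf and the Bayes rule for squared error are
\[
f_G(y)=\int\poi(y;\theta)\,G(\dd\theta),\qquad \theta_G(y)=\E_G[\theta\mid Y=y]=(y+1)\frac{f_G(y+1)}{f_G(y)}.
\]
Let $\mmse(G)$ be the risk of $\theta_G$. The total regret of an estimator $\hat\theta^n$ over a class $\calG$ is
\[
\totreg_n(\hat\theta^n;\calG)=\sup_{G\in\calG}\big\{\E_G\|\hat\theta^n(Y^n)-\theta^n\|^2-n\,\mmse(G)\big\},
\]
and $\totreg_n(\calG)$ denotes its infimum over all estimators. A \emph{$g$-modeling} method \cite{Efron} estimates the prior and uses the Bayes rule of the estimate. The main example is the NPMLE \cite{KW},
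\begin{equation}\label{eq:npmle}
\hat G\in\operatorname*{argmax}_{F}\prod_{i=1}^nf_F(Y_i),\qquad
\hat\theta^{\mathsf{NPMLE},n}=\big(\theta_{\hat G}(Y_1),\dots,\theta_{\hat G}(Y_n)\big),
\end{equation}
where $F$ ranges over all distributions on $\R_+$. The maximizer exists and has finite support \cite{Simar}.

For light-tailed priors, the theory is by now sharp. In the Poisson model, the minimax regret is known up to constants for bounded and for subexponential priors \cite{PW}, and the NPMLE attains it, with a support constraint in the bounded case \cite{JPW}. In the Gaussian model, Chen and Wu \cite{CW} recently found the exact rate for bounded priors, and Hundrieser and Manole \cite{HM} proved the optimality of the NPMLE there. See also \cite{WL} for density estimation under subgaussian priors.

Less is known for heavy tails, which are modeled by the moment class
\[
\calG_p(M_p)=\Big\{G:\int\theta^p\,G(\dd\theta)\le M_p\Big\}.
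\]
Shen and Wu \cite{SW} proved that for $p>1$,
\begin{equation}\label{eq:old}
\frac{n^{3/(2p+1)}}{(\log n)^{11}}\lesssim\totreg_n(\calG_p(1))\le\totreg_n\big(\hat\theta^{\mathsf{NPMLE},n};\calG_p(1)\big)\lesssim n^{3/(2p+1)}(\log n)^{13}.
\end{equation}
They also proved that, after regularization, every Hellinger-optimal $g$-modeling method is regret-optimal up to logarithmic factors. Their upper bounds combine covering numbers with a discrete version of the recursion of Jiang and Zhang \cite{JZ}, and both tools lose logarithms. Later guarantees for the Poisson NPMLE without light tails, such as \cite{HNSW}, also carry logarithmic factors. To our knowledge, \eqref{eq:old} has not been improved.

\subsection{Exact optimality of $g$-modeling}

Define the rates
\begin{equation}\label{eq:rates}
\hn=\min\big\{n^{-\frac{2p}{2p+1}}M_p^{\frac1{2p+1}},\,1\big\},\qquad
\rn=\hn^{1-1/p}M_p^{1/p}.
\end{equation}
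Our main result (Theorems \ref{thm:reglower} and \ref{thm:npmle}) is that for all $p\ge1$, $n\ge1$ and $M_p\ge1/n$,
\begin{equation}\label{eq:main}
\begin{aligned}
\totreg_n(\calG_p(M_p))&\asymp\totreg_n\big(\hat\theta^{\mathsf{NPMLE},n};\calG_p(M_p)\big)\\
&\asymp n\rn=\min\big\{(nM_p)^{\frac3{2p+1}},\,nM_p^{1/p}\big\},
\end{aligned}
\end{equation}
with constants that depend only on $p$. Thus both logarithms in \eqref{eq:old} can be removed, and the NPMLE adapts to $(p,M_p)$ at the price of a constant. The condition $p\ge1$ is necessary, since otherwise the Bayes risk can be infinite \cite{SW}.

We also determine what can be guaranteed for a general estimated prior $F$ with squared Hellinger risk $O(\hn)$, when its Bayes rule is applied to a fresh observation.
\begin{itemize}
\item If $|\theta_F(y)-y|$ is capped at a suitable level, the regret per observation is $O(\rn)$. The level can be chosen from the data (Theorems \ref{thm:g} and \ref{thm:adaptive}).
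\item If instead the denominator of the Bayes rule is regularized as in \cite{JZ,SW}, the regret is $O(\rn\log n)$. This improves the factor $(\log n)^4$ in \cite[Theorem 4]{SW}, and the remaining logarithm is necessary (Theorem \ref{thm:g} and Proposition \ref{prop:neg}).
\item With no regularization, the regret can be polynomially larger than $\rn$, or infinite (Proposition \ref{prop:neg}).
\end{itemize}

\subsection{Poisson mixture density estimation}

The proof of \eqref{eq:main} needs a sharp bound for density estimation. We show that for all $p>0$ and $M_p\ge1/n$,
\[
\inf_{\hat f}\sup_{G\in\calG_p(M_p)}\E_GH^2(\hat f,f_G)\asymp\sup_{G\in\calG_p(M_p)}\E_GH^2(f_{\hat G},f_G)\asymp\hn,
\]
where $H^2(f,f')=\sum_y(\sqrt{f(y)}-\sqrt{f'(y)})^2$. The earlier lower and upper bounds were $\hn(\log n)^{-11}$ and $\hn(\log n)^8$ \cite[Theorems 1 and 2]{SW}.

\subsection{Notation}

Fix an integer $q\ge1$. In statements about $\calG_p(M_p)$ we take $q=\lfloor p\rfloor+1$. The constants $C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $q$, or only on $p$ in such statements. We measure the tail of a prior at scale $T\ge1$ by
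\[
\tau_T(G)=\int\min\{(\theta/T)^q,1\}\,G(\dd\theta),\qquad
\sigma_T(G)=\int\min\{(\theta/T)^q,\theta/T\}\,G(\dd\theta).
\]
Both are nonincreasing in $T$, and $\sigma_T(G)=\tau_T(G)+\int(\theta/T-1)_+G(\dd\theta)$. For $G\in\calG_p(M_p)$,
\begin{equation}\label{eq:moment}
\tau_T(G)\le M_pT^{-p}\quad(p>0),\qquad \sigma_T(G)\le\min\{M_pT^{-p},M_p^{1/p}T^{-1}\}\quad(p\ge1).
\end{equation}
We write $\Delta u(y)=u(y+1)-u(y)$, $Pu=\sum_yf_G(y)u(y)$ and $P_nu=\frac1n\sum_iu(Y_i)$. We use the convention $0/0=0$, which matters only for the prior $\delta_0$.

\subsection{Organization}

Sections \ref{sec:density} and \ref{sec:regret} state the results on density estimation and on regret, and Section \ref{sec:conclusion} lists what remains open. The proofs are in Sections \ref{sec:pfdensity} and \ref{sec:pfregret}. Appendix \ref{app:aux} contains elementary lemmas, and Appendix \ref{app:compound} treats the compound setting.

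\section{Estimation of Poisson mixture}\label{sec:density}

The first result holds for every prior. It is proved in Section \ref{sec:pfupper}.

\begin{theorem}\label{thm:density}
For every prior $G$, every $n\ge1$ and every $T\ge1$, the NPMLE satisfies
\[
\E_GH^2(f_{\hat G},f_G)\le C\Big(\frac{\sqrt T}n+\tau_T(G)\Big).
\]
Consequently, if $p>0$ and $M_p\ge1/n$, then $\E_GH^2(f_{\hat G},f_G)\le C\hn$ for all $G\in\calG_p(M_p)$.
\end{theorem}

The matching lower bound is proved in Section \ref{sec:pflower}.

\begin{theorem}\label{thm:denlower}
If $p>0$ and $M_p\ge1/n$, then $\inf_{\hat f}\sup_{G\in\calG_p(M_p)}\E_GH^2(\hat f,f_G)\gtrsim\hn$.
\end{theorem}

Let us describe why no logarithm appears. A Poisson distribution with mean $y$ has width $\sqrt y$, so $[0,T]$ contains about $\sqrt T$ distinguishable windows. The entropy bound of \cite{SW} approximates the mixture to accuracy $n^{-O(1)}$ in each window, which takes polylogarithmically many parameters per window. But at the critical scale $T=(nM_p)^{2/(2p+1)}$, an average window near $T$ contains only $O(1)$ observations, and constant accuracy is enough there. Higher accuracy is needed mainly for $y\ll T$, where there are few windows.

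We therefore cut $[0,T]$ into blocks of length about $\sqrt y\,(y/T)^{1/4}$ near $y$. There are still only $O(\sqrt T)$ blocks. On each of them we approximate the bounded ratio
\begin{equation}\label{eq:phi}
\phi=\frac{f_F-f_G}{f_F+f_G}
\end{equation}
by a polynomial of bounded degree. This is possible because $\phi$ extends analytically to a disc around $y$ whose radius is typically of order $\sqrt y$, whatever the priors $F$ and $G$ are. The approximating linear space does not depend on the priors, so a variance calculation controls the empirical process. The use of the ratio \eqref{eq:phi} to analyze maximum likelihood over a convex class is due to van de Geer \cite{vdG}.

\section{Regret bound}\label{sec:regret}

\subsection{Preliminary}

Let $G$ have a finite mean, so that $\mmse(G)\le\E_G(Y-\theta)^2=\E_G\theta<\infty$. Since $\E_G[\theta_i\mid Y^n]=\theta_G(Y_i)$, any estimator $\hat\theta_i$ satisfies
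\begin{equation}\label{eq:ortho}
\E_G\big(\hat\theta_i(Y^n)-\theta_i\big)^2-\mmse(G)=\E_G\big(\hat\theta_i(Y^n)-\theta_G(Y_i)\big)^2.
\end{equation}
The \emph{individual regret} $\reg_n(\hat\theta_n;\calG)$ is the supremum of \eqref{eq:ortho} over $G\in\calG$ for $i=n$, and $\reg_n(\calG)$ is its infimum over estimators. Here $Y^{n-1}$ serves as a training sample and $Y_n$ as a fresh observation.

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:reglower}
If $p\ge1$ and $M_p\ge1/n$, then
\[
\reg_n(\calG_p(M_p))\gtrsim\rn\qquad\text{and}\qquad\totreg_n(\calG_p(M_p))\gtrsim n\rn.
\]
\end{theorem}

As in \cite{SW}, whose construction draws on \cite{KG}, we perturb the atoms of a discrete prior and apply Assouad's method. The gain comes from placing the atoms a constant number of standard deviations apart, each with mass of order $1/n$.

\subsection{Positive results on $g$-modeling}

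We begin with the main theorem, which is proved in Section \ref{sec:pfnpmle}.

\begin{theorem}\label{thm:npmle}
For every prior $G$ with finite mean, every $n\ge1$ and every $T\ge1$,
\begin{equation}\label{eq:oracle}
\E_G\|\hat\theta^{\mathsf{NPMLE},n}-\theta^n\|^2-n\,\mmse(G)\le C\big(T^{3/2}+nT\sigma_T(G)\big).
\end{equation}
Consequently, $\totreg_n(\hat\theta^{\mathsf{NPMLE},n};\calG_p(M_p))\le Cn\rn$ whenever $p\ge1$ and $M_p\ge1/n$.
\end{theorem}

\begin{remark}
Suppose only that $G(\theta>t)\le M_pt^{-p}$ for all $t>0$, as holds for a Pareto prior of index $p$. Integrating the tail and using $q>p$ gives \eqref{eq:moment} up to constants, where the bound on $\sigma_T$ now requires $p>1$. Hence $\hn$ (for $p>0$) and $n\rn$ (for $p>1$) are also the exact minimax rates over this larger class, and the NPMLE attains them.
\end{remark}

For a general estimated prior $F$ we consider two modifications of the Bayes rule. The first is the \emph{limited translation} rule, an idea of Efron and Morris \cite{EM}:
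\[
\theta_F^{[T]}(y)=\text{the point of }[y-\sqrt T,\,y+\sqrt T]\text{ closest to }\theta_F(y).
\]
The second is the rule analyzed in \cite{SW}:
\[
\theta_F(y;\rho)=(y+1)\Big(1+\frac{\Delta f_F(y)}{f_F(y)\vee\rho}\Big).
\]

\begin{theorem}\label{thm:g}
There is $T_0=T_0(q)$ such that the following hold for all priors $F,G$ and all $T\ge T_0$.
\begin{enumerate}
\item[(a)] $P\big(\theta_F^{[T]}-\theta_G\big)^2\le CT\big(H^2(f_F,f_G)+\sigma_T(G)\big)$.
\item[(b)] If $e^{-T}\le\rho\le1/e$, then $P\big(\theta_F(\cdot;\rho)-\theta_G\big)^2\le CT\log(1/\rho)\big(H^2(f_F,f_G)+\sigma_T(G)+T\rho\big)$.
\end{enumerate}
\end{theorem}

No moment condition is placed on $F$. To apply the theorem, let $p\ge1$ and $M_p\ge1/n$, and let $F=F(Y^{n-1})$ satisfy
\begin{equation}\label{eq:hopt}
\sup_{G\in\calG_p(M_p)}\E_GH^2(f_F,f_G)\le A\hn\qquad\text{for some }A\ge1.
\end{equation}
Take $T=T_0(M_p/\hn)^{1/p}$, which is at least $T_0$. By \eqref{eq:moment} and part (a), the individual regret of $\theta_F^{[T]}(Y_n)$ is at most $CA\rn$. For fixed $M_p$ and large $n$, part (b) gives the bound $CA\rn\log n$ for $\theta_F(Y_n;n^{-10})$.

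The level $T$ can be chosen without knowing $p$ or $M_p$. Let $w_T(y)=\exp(-T/(y+\sqrt T))$ and
\[
\hat T=\min\Big\{T\in\{4,4^2,4^3,\dots\}:\ \sum_{i=1}^{n-1}w_T(Y_i)\le\sqrt T\Big\}.
\]

\begin{theorem}\label{thm:adaptive}
Let $p\ge1$, $n\ge3$ and $nM_p\ge(\log n)^{2p+1}$. If $F=F(Y^{n-1})$ satisfies \eqref{eq:hopt}, then
\[
\reg_n\big(\theta_F^{[16\hat T]}(Y_n);\calG_p(M_p)\big)\le CA\rn.
\]
\end{theorem}

The closest earlier technique is that of Chen and Wu \cite{CW}. For light-tailed Gaussian mixtures, they replace the Jiang--Zhang recursion by polynomial approximation and a Bernstein-type inequality, and they name the ratio \eqref{eq:phi} as one possible function to approximate. We also bound a derivative through a polynomial approximation. Their polynomials are global and their degree grows with the accuracy, which produces a logarithmic factor that is necessary in their problem. Ours are local and have bounded degree. Passing from $\phi$ to the Bayes rule on a block $I$ near $y$ costs a factor $y/|I|$, and our blocks are long enough that this is $O(\sqrt T)$.

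One more ingredient explains why the NPMLE needs no cap. Its first-order conditions couple $\hat G$ with the empirical distribution in such a way that, given $\theta$, the variable $Y$ obeys the Chernoff bounds of $\poi(\theta)$. Hence $\theta_{\hat G}$ rarely moves a sample point far.

\subsection{Negative results on regularization}

Shen and Wu \cite[Section 3.3]{SW} asked whether regularization can be dropped from their theorem on general $g$-modeling methods. It cannot, and the NPMLE $\hat G_{n-1}$ computed from $Y^{n-1}$ is a counterexample.

\begin{proposition}\label{prop:neg}
Let $p\ge1$ and $M_p=1$, and let $n$ be large enough in terms of $p$.
\begin{enumerate}
\item[(a)] The estimator $\hat G_{n-1}$ satisfies \eqref{eq:hopt} with $A=O(1)$. However, $\reg_n(\theta_{\hat G_{n-1}}(Y_n);\calG_p(1))$ is infinite if $p<2$, and is $\gtrsim n^{2/p-1}$ if $p\ge2$.
\item[(b)] There is $F=F(Y^{n-1})$ satisfying \eqref{eq:hopt} with $A=O(1)$ such that, for every $0<\rho\le n^{-3}$, we have $\reg_n(\theta_F(Y_n;\rho);\calG_p(1))\gtrsim\rn\log n$.
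\end{enumerate}
\end{proposition}

Since $\rn=n^{3/(2p+1)-1}$ here, the loss in (a) is at least polynomial. So it is essential in Theorem \ref{thm:npmle} that $Y_i$ takes part in fitting the prior used to estimate $\theta_i$.

\section{Concluding remarks}\label{sec:conclusion}

For Poisson mixtures over moment classes, the minimax regret and the minimax Hellinger risk are pure powers of $n$ and $M_p$, and the NPMLE attains both. We leave three questions open. First, we have not determined how the constants grow with $p$. The answer would connect \eqref{eq:main} to the logarithmic rates for light tails. Second, when $M_p<1/n$, Theorem \ref{thm:npmle} shows that the total regret is $O(1)$, but we have not determined its exact order. Third, our regret argument does not transfer directly to the Gaussian moment classes of \cite{JZ}. It relies on the fact that small Poisson means contribute little to the regret, which pays for the short blocks near the origin.

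\section{Proofs for Section \ref{sec:density}}\label{sec:pfdensity}

\subsection{Proof of Theorem \ref{thm:density}: Upper bound}\label{sec:pfupper}

\subsubsection{A local approximation result}

All of our upper bounds rest on the following deterministic statement. Part (a) is used for density estimation, part (b) for the regret, and part (c) for the compound setting. Given a partition of $\Z_+$, a \emph{step function} is a function $\Z_+\to[0,1]$ that is constant on each cell.

\begin{proposition}\label{prop:approx}
There is $T_0=T_0(q)\ge16q^2$ with the following property. For each $T\ge T_0$, there are a partition of $\Z_+$ into $O(\sqrt T)$ cells and a linear space $V$ of finitely supported functions with $\dim V=O(\sqrt T)$, both depending only on $T$ and $q$. For any priors $F$ and $G$, let $\phi$ be as in \eqref{eq:phi}, $g=\theta_F-\theta_G$ and $H^2=H^2(f_F,f_G)$. Then there are step functions $b,d$ and functions $v,h\in V$ such that
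\begin{enumerate}
\item[(a)] $|\phi-v|\le b$ and $Pb\le H^2/32+C\tau_T(G)$;
\item[(b)] $\min\{g^2,T\}\le CTd$ and $Pd\le C(H^2+\sigma_T(G))$;
\item[(c)] $h^2\le CTd$ and $|g-h|\le C\sqrt T\,d+|g|\indc{d=1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K=(F+G)/2$. If $K=\delta_0$, all four functions can be taken to be zero, so assume $f_K>0$ on $\Z_+$. We have
\begin{equation}\label{eq:chi}
f_F=(1+\phi)f_K,\qquad f_G=(1-\phi)f_K,\qquad H^2/2\le\sum_yf_K(y)\phi(y)^2\le H^2.
\end{equation}

\paragraph{Step 1: The partition.}
Let $k=4q$, and let $\kappa\in(0,1/2]$ be a constant to be fixed in Step 3. We take $T_0$ so large that $\kappa T_0^{1/8}\ge k$. Each integer $y\le\sqrt T$ forms a cell by itself. Starting from $a=\lfloor\sqrt T\rfloor+1$, and for as long as $a\le T$, form consecutive \emph{blocks}
\[
I=\{a,\dots,a+|I|-1\},\qquad |I|=\lceil\kappa a^{3/4}T^{-1/4}\rceil.
\]
The remaining integers all exceed $T$ and form the \emph{tail cell}. Each block has $k\le|I|\le2\kappa a^{3/4}T^{-1/4}\le a$. Hence, for all $y\in I$,
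\begin{equation}\label{eq:length}
y\le2T,\qquad \tfrac12\kappa\,y^{3/4}T^{-1/4}\le|I|\le2\kappa\,y^{3/4}T^{-1/4}.
\end{equation}
The number of blocks is therefore at most $2\kappa^{-1}T^{1/4}\sum_{1\le y\le2T}y^{-3/4}\lesssim\sqrt T/\kappa$. Let $V$ consist of the functions that are arbitrary on the singletons, are polynomials of degree less than $k$ on each block, and vanish on the tail cell.

\paragraph{Step 2: Analytic extension.}
Fix a point $y$ in a block and let $m=\lfloor\sqrt y\rfloor$. Let $\Pi$ be the posterior law of $\theta$ given $Y=y$ under the prior $K$. It gives no mass to $0$. Put
\[
\xi=\log(\theta/y),\qquad L_K(t)=\Pi[e^{t\xi}],\qquad\Lambda(y)=L_K(m)+L_K(-m)\ge2.
\]
For integers $|j|\le m$, direct computation gives
\begin{equation}\label{eq:shift}
\frac{f_K(y+j)}{f_K(y)}=\frac{y!\,y^j}{(y+j)!}L_K(j),\qquad\text{where}\quad e^{-1}\le\frac{y!\,y^j}{(y+j)!}\le1.
\end{equation}
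In particular,
\begin{equation}\label{eq:Lambda}
f_K(y)\Lambda(y)\le e\big(f_K(y+m)+f_K(y-m)\big).
\end{equation}
Define the radius $R=R(y)=m/(9\log\Lambda(y))<m$. By Jensen's inequality,
\begin{equation}\label{eq:disc}
\Pi[e^{R|\xi|}]\le\Lambda(y)^{R/m}=e^{1/9}\le\tfrac98.
\end{equation}
Thus $|L_K(t)-1|\le1/8$ for all complex $|t|\le R$. Let $\varsigma=\dd(F-G)/\dd(F+G)$, which takes values in $[-1,1]$. The function
\[
\Phi(t)=\Pi[\varsigma e^{t\xi}]/L_K(t)
\]
is analytic on a neighborhood of the disc $|t|\le R$ and is bounded by $2$ on this disc. Moreover, $\Phi(j)=\phi(y+j)$ for all integers $|j|\le R$.

\paragraph{Step 3: Proof of (a).}
For a block $I$, let
\[
b_I=\min\Big\{1,\ \min_{y\in I}\big(8|I|/R(y)\big)^k\Big\},
\]
and call $I$ \emph{regular} if $b_I<1$. On a regular block we always apply Step 2 at a minimizing point $y$, and we write $\beta=|I|/R<1/8$, so that $b_I=(8\beta)^k$. Let $Q$ be the Taylor polynomial of $\Phi$ at $0$ of degree $k-1$. Cauchy's estimates give, for real $|t|\le|I|$,
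\begin{equation}\label{eq:taylor}
|\Phi(t)-Q(t)|\le2\sum_{j\ge k}\beta^j\le b_I,\qquad |I|\,|\Phi'(t)-Q'(t)|\le2\sum_{j\ge k}j\beta^j\le b_I.
\end{equation}
Set $v(x)=Q(x-y)$ and $b=b_I$ on a regular block. Set $v=\phi$ and $b=0$ on the singletons, and set $v=0$ and $b=1$ on all other cells. Then $v\in V$ and $|\phi-v|\le b$.

The constants in the rest of this step do not depend on $\kappa$. By \eqref{eq:length}, for \emph{every} point $y$ of any block $I$,
\[
b_I\le\big(288\,\kappa\,(y/T)^{1/4}\log\Lambda(y)\big)^{4q}\le C\kappa\,(y/T)^q\Lambda(y).
\]
Multiply by $f_K(y)$, apply \eqref{eq:Lambda}, and sum over all $y$ in the blocks. Each of the two maps $y\mapsto x=y\pm\lfloor\sqrt y\rfloor$ is at most two-to-one and satisfies $x\ge y/2$. Since also $y\le2T$, Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:sumb}
\sum_{\text{blocks }I}f_K(I)\,b_I\le C\kappa\sum_{x\ge\sqrt T/2}f_K(x)\min\{(x/T)^q,1\}\le C\kappa\,\tau_T(K)\le C_1\kappa\big(\tau_T(G)+H^2\big).
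\end{equation}
The same lemma shows that the tail cell has $f_G$-mass $O(\tau_T(G))$. As $f_G\le2f_K$, part (a) follows on fixing $\kappa=\min\{1/2,1/(64C_1)\}$.

\paragraph{Step 4: Parts (b) and (c) away from the singletons.}
On the tail cell and on the irregular blocks, put $d=1$ and $h=0$. Now let $I=\{a,\dots,a+|I|-1\}$ be regular. By \eqref{eq:shift} and \eqref{eq:disc}, $f_K(x)\asymp f_K(y)$ for all $a\le x\le a+|I|$. Together with \eqref{eq:length}, this gives
\begin{equation}\label{eq:scale}
\theta_K(x)\lesssim y\lesssim|I|\sqrt T,\qquad x\in I.
\end{equation}

For every polynomial $u$ of degree less than $k$ and every integer $N\ge k$,
\[
\max_{[0,1]}|u|^2+\max_{[0,1]}|u'|^2\le\frac CN\sum_{i=0}^{N-1}u(i/N)^2.
\]
Indeed, the averages on the right are positive definite quadratic forms on a fixed finite-dimensional space, and they converge to $\int_0^1u^2$ as $N\to\infty$. Apply this with $N=|I|$ and $u(s)=Q(a-y+s|I|)$, and use \eqref{eq:taylor}. For a constant $C_2\ge1$ we obtain
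\[
\max_{x\in I}\big(|\phi(x)|+|I|\,|\Delta\phi(x)|\big)^2\le C_2\,\alpha_I,\qquad\text{where}\quad\alpha_I=b_I+\frac1{|I|}\sum_{x\in I}\phi(x)^2.
\]
Put $d=d_I=\min\{1,4C_2\alpha_I\}$ on $I$. Because the values of $f_K$ on $I$ are comparable,
\[
f_K(I)\,d_I\lesssim f_K(I)\,b_I+\sum_{x\in I}f_K(x)\phi(x)^2.
\]
This also holds on irregular blocks, where $d=b=1$. By \eqref{eq:chi} and \eqref{eq:sumb}, the blocks and the tail cell together contribute $O(H^2+\tau_T(G))$ to $Pd$.

If $d_I=1$, put $h=0$ on $I$. The pointwise claims in (b) and (c) are trivial wherever $d=1$ and $h=0$. Suppose then that $d_I<1$. In this case $b_I\le d_I$, and on $I$ we have $|\phi|\le1/2$ and $|I|\,|\Delta\phi|\le\sqrt{d_I}$. The first two relations in \eqref{eq:chi} give the identity
\[
g=\frac{2\theta_K\,\Delta\phi}{1-\phi^2}.
\]
By \eqref{eq:scale}, it follows that $g^2\lesssim Td_I$ on $I$, as required in (b).

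To construct $h$ on $I$, define $L_F$ and $L_G$ in the same way as $L_K$. The posteriors at $y$ under $F$ and $G$ have densities $(1\pm\varsigma)/(1\pm\phi(y))\le4$ with respect to $\Pi$. By \eqref{eq:disc}, $|L_F-1|\le1/2$ on $|t|\le R$, and hence $|L_F'|\le1/R$ on $|t|\le R/2$. The same holds for $L_G$. Since $R\ge4$, the function
\[
\gamma(t)=y\Big(\frac{L_F(t+1)}{L_F(t)}-\frac{L_G(t+1)}{L_G(t)}\Big)
\]
is analytic and bounded by $4y/R$ on $|t|\le R/4$. It satisfies $\gamma(x-y)=g(x)$ for $x\in I$. Let $h(x)$ be the value at $x-y$ of its Taylor polynomial of degree $k-1$. Using \eqref{eq:scale}, on $I$ we have
\[
|g-h|\le\frac{4y}R\sum_{j\ge k}(4\beta)^j\le\frac y{|I|}\,b_I\lesssim\sqrt T\,d_I.
\]
This also gives $h^2\lesssim Td_I$, so (c) holds on $I$.

\paragraph{Step 5: The singletons.}
For $y\le\sqrt T$, put $d=\min\{g^2/T,1\}$ and $h=g\indc{d<1}$. The pointwise claims are clear, and it remains to bound the contribution to $Pd$.

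By \eqref{eq:omega}, the singletons with $\theta_G(y)>3\sqrt T$ have total $f_G$-mass $O(\sigma_T(G))$. For any other singleton, considering the cases $\theta_F(y)\le4\sqrt T$ and $\theta_F(y)>4\sqrt T$ shows that
\[
d(y)\le\frac{16}{\sqrt T}\big(\sqrt{\theta_F(y)}-\sqrt{\theta_G(y)}\big)^2.
\]
With $z=\sqrt{f_F}-\sqrt{f_G}$, we have the identity
\[
\sqrt{f_F(y)}\big(\sqrt{\theta_F(y)}-\sqrt{\theta_G(y)}\big)=\sqrt{y+1}\,z(y+1)-\sqrt{\theta_G(y)}\,z(y).
\]
Thus $f_F(y)d(y)\lesssim z(y)^2+z(y+1)^2$. Since $f_G\le2f_F+2z^2$ and $d\le1$, these singletons contribute $O(H^2)$ to $Pd$.
\end{proof}

\subsubsection{Completing the proof}

Since $\tau_T$ is nonincreasing in $T$, we may assume $T\ge T_0$. Apply Proposition \ref{prop:approx} with $F=\hat G$. Let $K=(\hat G+G)/2$ and $\chi=\sum_yf_K(y)\phi(y)^2$. The likelihood of $\hat G$ is at least that of $K$, so
\[
P_n\phi\ge P_n\log(1+\phi)=P_n\log(f_{\hat G}/f_K)\ge0.
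\]
By \eqref{eq:chi}, $P\phi=-\chi$ and $P\phi^2\le2\chi$.

The space $V$ and the partition are deterministic. Let $Z$ and $U$ be the random variables that Lemma \ref{lem:emp} associates with them, so that $\E Z^2+\E U\lesssim\sqrt T/n$. Using $|\phi-v|\le b\le1$,
\begin{align*}
\chi\le(P_n-P)\phi&\le(P_n-P)v+P_nb+Pb\\
&\le Z\big(\sqrt{2\chi}+\sqrt{Pb}\big)+3Pb+U\le\frac\chi4+3Z^2+4Pb+U.
\end{align*}
By part (a) and \eqref{eq:chi}, $4Pb\le\chi/4+C\tau_T(G)$. Hence
\[
H^2(f_{\hat G},f_G)\le2\chi\lesssim Z^2+U+\tau_T(G).
\]
Taking expectations proves the first claim. For the second, take $T=(nM_p)^{2/(2p+1)}$ and use \eqref{eq:moment} and $H^2\le2$. \qed

\subsection{Proof of Theorem \ref{thm:denlower}: Lower bound}\label{sec:pflower}

Define
\[
J=\lfloor n\hn\rfloor,\qquad S=(nM_p/J)^{1/(2p)},\qquad w=\frac{30^{-2p}}{2n},\qquad s_j=10(S+j)\quad(1\le j\le J).
\]
Then $1\le J\le n$, $J\asymp n\hn$ and $S\ge J$, so that $10S\le s_j<s_j+1\le30S$. For $u\in\{0,1\}^J$, let
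\[
G_u=(1-Jw)\delta_0+w\sum_{j=1}^J\delta_{\lambda_j},\qquad\lambda_j=(s_j+u_j)^2.
\]
The $p$th moment of $G_u$ is at most $Jw(30S)^{2p}\le M_p$. Write $f_u$ and $\theta_u$ for its mixture and Bayes rule.

The sets $B_j=\{y\in\Z_+:s_j-1\le\sqrt y\le s_j\}$ are disjoint, do not contain $0$, and satisfy $|B_j|\ge s_j$. Let $y\in B_j$ and $i\ne j$. Then
\[
0\le\sqrt{\lambda_j}-\sqrt y\le2,\qquad|\sqrt{\lambda_i}-\sqrt y|\ge5|i-j|,\qquad|\lambda_i-\lambda_j|\le120|i-j|s_j.
\]
By \eqref{eq:pmf},
\[
\poi(y;\lambda_j)\ge\frac{e^{-17}}{s_j},\qquad\frac{\poi(y;\lambda_i)}{\poi(y;\lambda_j)}\le e^{17-25(i-j)^2}.
\]
Since $\sum_{l\ne0}120|l|e^{17-25l^2}\le1/2$, we conclude that for all $u$ and all $y\in B_j$,
\begin{equation}\label{eq:local}
\frac{e^{-17}w}{s_j}\le w\,\poi(y;\lambda_j)\le f_u(y)\le2w\,\poi(y;\lambda_j),\qquad|\theta_u(y)-\lambda_j|\le\frac{s_j}2.
\end{equation}

Let $u$ and $u'$ differ only in coordinate $j$, with $u_j=0$. The total variation distance between $f_u$ and $f_{u'}$ is at most $w$, so the distance between the laws of at most $n$ observations is at most $1/2$. Suppose that nonnegative losses $\ell_j$ satisfy $\ell_j(a,u)+\ell_j(a,u')\ge\delta$ for all such pairs and all actions $a$. Summing over the pairs, as in Assouad's lemma, shows that every estimator $\hat a$ satisfies
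\begin{equation}\label{eq:assouad}
2^{-J}\sum_u\E_{G_u}\sum_{j=1}^J\ell_j(\hat a,u)\ge J\delta/4.
\end{equation}

Take $\ell_j(a,u)=\sum_{y\in B_j}(\sqrt{a(y)}-\sqrt{f_u(y)})^2$. For $y\in B_j$,
\[
\frac{\poi(y;(s_j+1)^2)}{\poi(y;s_j^2)}=(1+1/s_j)^{2y}e^{-2s_j-1}\le e^{-1}.
\]
By \eqref{eq:local}, $f_{u'}\le(2/e)f_u$ on $B_j$, and $f_u(B_j)\gtrsim w$. So we may take $\delta\gtrsim w$, and \eqref{eq:assouad} gives a lower bound of order $Jw\asymp\hn$. \qed

\section{Proofs for Section \ref{sec:regret}}\label{sec:pfregret}

In this section $g=\theta_F-\theta_G$, and
\[
\omega_{G,T}(y)=\big(|\theta_G(y)-y|-\sqrt T\big)_+
\]
is the amount by which the Bayes rule exceeds the cap. By \eqref{eq:omega}, $P\omega_{G,T}^2\lesssim T\sigma_T(G)$ for $T\ge T_0$.

\subsection{Proof of Theorem \ref{thm:reglower}}

We use the priors of Section \ref{sec:pflower}. View an estimator of $\theta_i$ as a function $\hat a$ of $Y_i$, chosen using the other $n-1$ observations. By \eqref{eq:ortho}, its regret under $G_u$ is at least $\E_{G_u}\sum_j\ell_j(\hat a,u)$, where
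\[
\ell_j(a,u)=\sum_{y\in B_j}f_u(y)\big(a(y)-\theta_u(y)\big)^2.
\]
The two possible values of $\lambda_j$ differ by $2s_j+1$. By \eqref{eq:local}, on $B_j$ we have $|\theta_u-\theta_{u'}|\ge s_j$ and $\min\{f_u,f_{u'}\}\gtrsim w/s_j$. So \eqref{eq:assouad} applies with $\delta\gtrsim wS^2$. The regret averaged over $u$ is therefore at least of order
\[
JwS^2\asymp(J/n)^{1-1/p}M_p^{1/p}\asymp\rn.
\]
Taking $i=n$ proves the first claim, and summing over $i$ proves the second. \qed

\subsection{Proof of Theorem \ref{thm:npmle}}\label{sec:pfnpmle}

Call a $\Z_+$-valued random variable $Y$ \emph{sub-Poisson with parameter $\theta$} if $\E z^Y\le e^{\theta(z-1)}$ for all $z>0$. The next lemma restates the classical gradient condition for the NPMLE \cite{Simar,Lindsay}.

\begin{lemma}\label{lem:coupling}
For any data $Y^n$, there is a random pair $(\theta,Y)$ such that $\theta\sim\hat G$, $Y\sim P_n$, $\E[\theta\mid Y]=\theta_{\hat G}(Y)$, and, conditionally on $\theta$, $Y$ is sub-Poisson with parameter $\theta$.
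\end{lemma}

\begin{proof}
Let $D(\lambda)=\sum_yP_n(y)\poi(y;\lambda)/f_{\hat G}(y)$. Differentiating the log-likelihood of $(1-\epsilon)\hat G+\epsilon\delta_\lambda$ at $\epsilon=0$ shows that $D(\lambda)\le1$ for all $\lambda\ge0$. Since $\int D\,\dd\hat G=1$, we have $D=1$ at every atom of $\hat G$.

Give $(\theta,Y)$ the law $\hat G(\dd\theta)P_n(y)\poi(y;\theta)/f_{\hat G}(y)$. It has the stated marginals, and $\theta$ given $Y=y$ follows the posterior under $\hat G$. Finally, $z^y\poi(y;\theta)=e^{\theta(z-1)}\poi(y;z\theta)$, so
\[
\E[z^Y\mid\theta]=e^{\theta(z-1)}D(z\theta)\le e^{\theta(z-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:npmle}]
We may again assume $T\ge T_0$. Take $F=\hat G$. By \eqref{eq:ortho}, the left side of \eqref{eq:oracle} equals $n\E P_ng^2$. The triangle inequality gives $|g|\le\min\{|g|,2\sqrt T\}+\omega_{G,T}+\omega_{\hat G,T}$, so
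\begin{equation}\label{eq:three}
P_ng^2\lesssim P_n\min\{g^2,T\}+P_n\omega_{G,T}^2+P_n\omega_{\hat G,T}^2.
\end{equation}
Write $H^2=H^2(f_{\hat G},f_G)$. By Proposition \ref{prop:approx}(b) and Lemma \ref{lem:emp}(b), the first term is at most $CT\,P_nd$, and
\begin{equation}\label{eq:Pnd}
P_nd\le2Pd+U\lesssim H^2+\sigma_T(G)+U.
\end{equation}
The second term has expectation $P\omega_{G,T}^2\lesssim T\sigma_T(G)$.

For the third term, apply \eqref{eq:omega} to the pair from Lemma \ref{lem:coupling}. This gives $P_n\omega_{\hat G,T}^2\lesssim T\sigma_T(\hat G)$. The same pair has $\E[Y\mid\theta]=\theta$ by Lemma \ref{lem:subpoi}. Hence, by Jensen's inequality and Lemma \ref{lem:tail},
\[
\sigma_T(\hat G)=\tau_T(\hat G)+\int(\theta/T-1)_+\,\hat G(\dd\theta)\lesssim\tau_T(G)+H^2+\frac1n\sum_{i=1}^n(Y_i/T-1)_+.
\]
The last average has expectation $O(\sigma_T(G))$, again by Lemma \ref{lem:tail}.

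Now take expectations in \eqref{eq:three}, and use Theorem \ref{thm:density} and $\E U\lesssim\sqrt T/n$. We get
\begin{equation}\label{eq:insample}
\E P_ng^2\lesssim T\Big(\frac{\sqrt T}n+\sigma_T(G)\Big),
\end{equation}
which is \eqref{eq:oracle}. For $G\in\calG_p(M_p)$, use \eqref{eq:moment}. The choice $T=(nM_p)^{2/(2p+1)}$ gives the bound $C(nM_p)^{3/(2p+1)}$. The choice $T=1$ gives $C(1+nM_p^{1/p})$, and $nM_p^{1/p}\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:g}}

Projection onto an interval is $1$-Lipschitz, and $|\theta_G^{[T]}-\theta_G|=\omega_{G,T}$. Therefore, for every $T>0$,
\begin{equation}\label{eq:cap}
|\theta_F^{[T]}-\theta_G|\le\min\{|g|,2\sqrt T\}+\omega_{G,T}.
\end{equation}
Part (a) now follows from Proposition \ref{prop:approx}(b) and \eqref{eq:omega}.

For part (b), let $L=\log(1/\rho)\in[1,T]$. We first derive a pointwise bound, as in \cite[Lemma 13]{SW}. Suppose $f_F(y)>0$. By Jensen's inequality and \eqref{eq:pmf},
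\[
\E_F\big[(\sqrt\theta-\sqrt y)^2\mid Y=y\big]\le\log\E_F\big[e^{(\sqrt\theta-\sqrt y)^2}\mid Y=y\big]\le\ell,\qquad\text{where}\quad\ell=\log\frac1{f_F(y)}.
\]
Since $|\theta-y|\le(\sqrt\theta-\sqrt y)^2+2\sqrt y\,|\sqrt\theta-\sqrt y|$, this gives $|\theta_F(y)-y|\le\ell+2\sqrt{y\ell}$. With $t=f_F(y)/(f_F(y)\vee\rho)$, we have $t\ell\le L$ and $\theta_F(y;\rho)-y=(1-t)+t(\theta_F(y)-y)$. Hence
\[
|\theta_F(y;\rho)-y|\le1+L+2\sqrt{yL}\le4\sqrt{L(T\vee y)},
\]
and this also holds when $f_F(y)=0$. It follows that $|\theta_F(y;\rho)-\theta_G(y)|\le5\sqrt{L(T\vee y)}+\omega_{G,T}(y)$.

Wherever $f_F\ge\rho$ we have $\theta_F(\cdot;\rho)=\theta_F$. Therefore
\[
(\theta_F(\cdot;\rho)-\theta_G)^2\lesssim L\min\{g^2,T\}+LT\,\indc{y\le T,\ f_F<\rho}+Ly\,\indc{y>T}+\omega_{G,T}^2.
\]
Since $f_G\le2f_F+2(\sqrt{f_F}-\sqrt{f_G})^2$, the set $\{y\le T,\ f_F<\rho\}$ has $f_G$-mass at most $2(T+1)\rho+2H^2(f_F,f_G)$. The other three terms are bounded by Proposition \ref{prop:approx}(b), Lemma \ref{lem:tail} and \eqref{eq:omega}. \qed

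\subsection{Proof of Theorem \ref{thm:adaptive}}

Fix $G\in\calG_p(M_p)$. By \eqref{eq:ortho} and \eqref{eq:cap}, the regret is at most
\begin{equation}\label{eq:ad}
2\,\E P\min\{g^2,64\hat T\}+2\,\E P\omega_{G,16\hat T}^2.
\end{equation}
We always have $\hat T\le4n^2$ and $P\omega_{G,16\hat T}^2\le\E_G(Y-\theta)^2\le M_p^{1/p}$. This settles the case $M_p\ge n^{2p}$, in which $\rn=M_p^{1/p}\ge n^2$.

Now let $M_p<n^{2p}$. Let $T_*$ be the least power of $4$ above $B(nM_p)^{2/(2p+1)}$, where $B\ge T_0\vee16$ is a large constant depending on $p$. Then $\sqrt{T_*}\ge4\log n$, and each of $T_*\hn$, $T_*^{3/2}/n$ and $T_*\sigma_{T_*}(G)$ is $O(\rn)$. Below, $T$ ranges over $\{4,4^2,\dots\}$. Put $W_T=\sum_{i<n}w_T(Y_i)$ and $\mu_T=\E W_T$.

\paragraph{The first term of \eqref{eq:ad}.}
For $y\le\sqrt T$ we have $w_T(y)\le e^{-\sqrt T/2}$. For $y>\sqrt T$ we have $w_T(y)\le e^{-T/(2y)}\lesssim\min\{(y/T)^q,1\}$. If $B$ is large enough, Lemma \ref{lem:tail} gives, for all $T\ge T_*$,
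\[
\mu_T\le1+CnM_pT^{-p}\le\sqrt T/4.
\]
As $0\le w_T\le1$, Chernoff's bound yields $\Prob(\hat T>T)\le\exp(-\sqrt T+(e-1)\mu_T)\le e^{-\sqrt T/2}$. Summing over $T\ge T_*$ gives $\E\hat T\indc{\hat T>T_*}\lesssim e^{-\sqrt{T_*}/4}\le1/n$. By Proposition \ref{prop:approx}(b), the first term is at most a constant times
\[
\E P\min\{g^2,T_*\}+\frac1n\lesssim T_*\big(A\hn+\sigma_{T_*}(G)\big)+\frac1n\lesssim A\rn.
\]

\paragraph{The second term of \eqref{eq:ad}.}
Let $Y\sim\poi(\theta)$. By Chebyshev's inequality, $Y\ge\theta/2-1$ with probability at least $1/2$, and then $Y+\sqrt T\ge(\theta+\sqrt T)/2$. Combining this with \eqref{eq:chernoff},
\[
\Prob\big(|Y-\theta|>4\sqrt T\big)\le2\exp\Big(-\frac{2T}{\theta+\sqrt T}\Big)\le4\,\E w_T(Y).
\]
Average over $\theta\sim G$. Splitting according to whether $|Y-\theta|\le\sqrt{T_*}$ and using \eqref{eq:omega}, we get
\[
P\omega_{G,16T}^2\le\E_G(Y-\theta)^2\indc{|Y-\theta|>4\sqrt T}\le\frac{4T_*\mu_T}{n-1}\indc{T\le T_*}+CT_*\sigma_{T_*}(G).
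\]
If $\mu_T\ge2\sqrt T$, then $\Prob(\hat T=T)\le\Prob(W_T\le\mu_T/2)\le4/\mu_T$ by Chebyshev's inequality. So in all cases $\mu_T\Prob(\hat T=T)\le2\sqrt T+4$, and the sum of these quantities over $T\le T_*$ is $O(\sqrt{T_*})$. The second term is therefore $O(T_*^{3/2}/n+T_*\sigma_{T_*}(G))=O(\rn)$. \qed

\subsection{Proof of Proposition \ref{prop:neg}}

\paragraph{Part (a).}
The Hellinger bound is Theorem \ref{thm:density}. For $a\ge n^{1/p}$, let $\epsilon=a^{-p}/2$ and $G=(1-\epsilon)\delta_{1/2}+\epsilon\delta_a\in\calG_p(1)$. Deciding between the two atoms according to whether $Y>a/2$ shows, by \eqref{eq:chernoff}, that $\mmse(G)\le2a^2e^{-c_0a}$ for an absolute constant $c_0>0$.

Since $n\epsilon\le1/2$, the same tail bound and a union bound show that $\max_{i<n}Y_i\le a/4$ with probability at least $1/4$ when $n$ is large. By Lemmas \ref{lem:coupling} and \ref{lem:subpoi}, each atom of $\hat G_{n-1}$ is a weighted average of $Y_1,\dots,Y_{n-1}$. So on this event $\theta_{\hat G_{n-1}}\le a/4$ everywhere. Independently of this event, $\theta_n=a$ with probability $\epsilon$. The regret is thus at least
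\[
\frac\epsilon4\Big(\frac{3a}4\Big)^2-2a^2e^{-c_0a}\gtrsim a^{2-p}.
\]
Let $a\to\infty$ if $p<2$, and take $a=n^{1/p}$ otherwise.

\paragraph{Part (b).}
Let $T=n^{2/(2p+1)}$, $T'=T+\sqrt{T\log n}$ and $\epsilon=T^{-p}=\sqrt T/n=\hn$. Put
\[
G_0=(1-\epsilon)\delta_0+\epsilon\delta_T\in\calG_p(1),\qquad F_0=(1-\epsilon)\delta_0+\epsilon\delta_{T'},
\]
so that $H^2(f_{F_0},f_{G_0})\le2\epsilon$. Define $F=F_0$ if $H^2(f_{\hat G_{n-1}},f_{F_0})\le B\epsilon$, and $F=\hat G_{n-1}$ otherwise. For any constant $B$, Theorem \ref{thm:density} and the triangle inequality give \eqref{eq:hopt} with $A=O(1)$. If $B$ is large enough, Markov's inequality shows that $F=F_0$ with probability at least $1/2$ under $G_0$.

For $T\le y\le T+\sqrt T$, the bound \eqref{eq:pmf} gives $f_{F_0}(y)\ge\epsilon/(en\sqrt{2T})\ge n^{-3}$ and $f_{G_0}(y)\gtrsim\epsilon/\sqrt T$. For these $y$ we therefore have $\theta_{F_0}(y;\rho)=T'$, while $\theta_{G_0}(y)=T$. The regret under $G_0$ is at least of order $\epsilon T\log n=\rn\log n$. \qed

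\appendix

\section{Auxiliary results}\label{app:aux}

Stirling's formula and the inequalities $2(1-x^{-1/2})\le\log x\le x-1$ give, for $y\ge1$ and $\lambda>0$,
\begin{equation}\label{eq:pmf}
\frac1{e\sqrt y}\,e^{-(y-\lambda)^2/\lambda}\le\poi(y;\lambda)\le\frac1{\sqrt{y\vee1}}\,e^{-(\sqrt y-\sqrt\lambda)^2}.
\end{equation}
The upper bound also holds when $y=0$ or $\lambda=0$.

\begin{lemma}\label{lem:subpoi}
If $Y$ is sub-Poisson with parameter $\theta$, then $\E Y=\theta$, $\E(Y-\theta)^2\le\theta$, and
\begin{equation}\label{eq:chernoff}
\Prob(|Y-\theta|\ge x)\le2\exp\Big(-\frac{x^2}{2(\theta+x)}\Big),\qquad x>0.
\end{equation}
If $\theta\sim G$ and $Y$ is conditionally sub-Poisson with parameter $\theta$, then
\begin{equation}\label{eq:omega}
\E\big(|\E[\theta\mid Y]-Y|-\sqrt T\big)_+^2\le\E(Y-\theta)^2\indc{|Y-\theta|>\sqrt T}\le CT\sigma_T(G).
\end{equation}
The first inequality in \eqref{eq:omega} holds for all $T>0$, and the second for $T\ge q^2$.
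\end{lemma}

\begin{proof}
The function $s\mapsto\log\E e^{sY}-\theta(e^s-1)$ is maximized at $s=0$, which gives the mean and the variance bound. The usual Chernoff bounds for the Poisson distribution use only its moment generating function. They give \eqref{eq:chernoff}, and also $\Prob(Y\ge y)\le(e\theta/y)^y$ for $y>\theta$.

The first inequality in \eqref{eq:omega} follows from Jensen's inequality for the convex function $x\mapsto(|x|-\sqrt T)_+^2$. For the second, condition on $\theta$. If $\theta\ge T$, use the variance bound. Otherwise, it suffices to show that
\[
\E|Y-\theta|^{2q}\indc{|Y-\theta|>\sqrt T}\lesssim\theta^q
\]
and divide by $T^{q-1}$. For $\theta\ge1$, this follows by integrating \eqref{eq:chernoff}. For $\theta<1$, the event forces $Y\ge q$, so the left side is at most $\sum_{y\ge q}y^{2q}(e\theta/y)^y\lesssim\theta^q$.
\end{proof}

\begin{lemma}\label{lem:tail}
For $T\ge16q^2$ and all priors $F,G$, we have $\tau_T(F)\lesssim\tau_T(G)+H^2(f_F,f_G)$ and
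\[
\sum_{y\ge\sqrt T/2}f_G(y)\min\{(y/T)^q,1\}\lesssim\tau_T(G),\qquad\sum_{y>T}yf_G(y)\lesssim T\sigma_T(G).
\]
\end{lemma}

\begin{proof}
Let $(y)_q=y(y-1)\cdots(y-q+1)$ and $\psi(y)=\min\{(y)_q/T^q,1\}$. Let $Y\sim\poi(\theta)$. Since $\E(Y)_q=\theta^q$, we have $\E\psi(Y)\le\min\{(\theta/T)^q,1\}$. Conversely, for $\theta\le T$,
\[
\E\psi(Y)\ge\frac{\E(Y)_q\indc{Y\le2T+q}}{(3T)^q}=\frac{\theta^q\,\Prob(Y\le2T)}{(3T)^q}\ge\frac{\theta^q}{2(3T)^q}.
\]
Also, $\E\psi(Y)$ is nondecreasing in $\theta$. Hence $\sum_yf_G(y)\psi(y)\asymp\tau_T(G)$ for every prior $G$.

The first claim now follows from $f_F\le2f_G+2(\sqrt{f_F}-\sqrt{f_G})^2$ and $0\le\psi\le1$. The second follows from $(y)_q\ge(y/2)^q$ for $y\ge2q$. The same inequality gives $y\indc{y>T}\le\min\{y,2^q(y)_q/T^{q-1}\}$, which proves the third.
\end{proof}

\begin{lemma}\label{lem:emp}
Let $X_1,\dots,X_n$ be independent, with empirical distribution $P_n$ and average law $P=\E P_n$.
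\begin{enumerate}
\item[(a)] Let $V$ be a finite-dimensional space of functions that are square integrable under $P$. There is $Z\ge0$ with $\E Z^2\le\dim V/n$ such that, almost surely, $|(P_n-P)v|\le Z\sqrt{Pv^2}$ for all $v\in V$.
\item[(b)] For a partition into $N$ cells, there is $U\ge0$ with $\E U\le N/(4n)$ such that $P_nb\le2Pb+U$ for all step functions $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence, $\operatorname{Var}(P_nv)\le Pv^2/n$ for every $v$. For (a), note that almost surely all $v\in V$ with $Pv^2=0$ vanish at the sample points. Let $(v_j)$ be an $L_2(P)$-orthonormal basis of a complement of this subspace, take $Z^2=\sum_j((P_n-P)v_j)^2$, and use the Cauchy--Schwarz inequality.

For (b), take $U=\sum_I(P_n(I)-2P(I))_+$. Apply the inequality $(x-\mu)_+\le x^2/(4\mu)$ with $x=P_n(I)-P(I)$ and $\mu=P(I)$. It shows that each cell with $P(I)>0$ contributes at most $1/(4n)$ to $\E U$. The other cells contribute nothing.
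\end{proof}

\section{Results in the compound setting}\label{app:compound}

Now let $\theta^n\in\R_+^n$ be deterministic, let $Y_i\sim\poi(\theta_i)$ be independent, and let $G_n=\frac1n\sum_i\delta_{\theta_i}$. The best rule that applies one function to every coordinate is $\theta_{G_n}$, with total risk $n\,\mmse(G_n)$. The next result removes the factor $(\log n)^{13}$, and the restriction on the size of $\theta^n$, from the compound bound in \cite{SW}.

\begin{theorem}\label{thm:compound}
For every $\theta^n\in\R_+^n$ and every $T\ge1$,
\[
\E\|\hat\theta^{\mathsf{NPMLE},n}-\theta^n\|^2-n\,\mmse(G_n)\le C\big(T^{3/2}+nT\sigma_T(G_n)\big).
\]
In particular, for every $p\ge1$ the left side is at most $C\big(1+\sum_i\theta_i^p\big)^{3/(2p+1)}$.
\end{theorem}

\begin{proof}
Assume $T\ge T_0$, and put $G=G_n$ and $F=\hat G$. Let $P_n$ be the empirical distribution of the pairs $(\theta_i,Y_i)$. Their average law $P$ is that of $(\theta,Y)$ with $\theta\sim G$ and $Y\sim\poi(\theta)$. The proofs of Theorem \ref{thm:density}, \eqref{eq:Pnd} and \eqref{eq:insample} used only that the $Y_i$ are independent with average law $f_G$. They therefore give
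\begin{equation}\label{eq:known}
\E\big[P_ng^2+T\,P_nd+T\,Pd\big]\lesssim T\Big(\frac{\sqrt T}n+\sigma_T(G)\Big).
\end{equation}

Let $\eta(\theta,y)=\theta_G(y)-\theta$. The regret equals $n\,\E[P_ng^2+2P_n(g\eta)]$, so it remains to bound the cross term. Let $\zeta=(|\eta|-2\sqrt T)_+$. Since $\zeta\le\omega_{G,T}(y)+(|y-\theta|-\sqrt T)_+$, the bound \eqref{eq:omega} gives $\E P_n\zeta^2=P\zeta^2\lesssim T\sigma_T(G)$. Take $h\in V$ from Proposition \ref{prop:approx}(c). Using $|\eta|\le2\sqrt T+\zeta$ and $d\le1$, we have pointwise
\[
|(g-h)\eta|\lesssim g^2+Td+\zeta^2,\qquad h^2\eta^2\lesssim T^2d+T\zeta^2.
\]
Because $\theta_G$ is the posterior mean, $P(v\eta)=0$ for every $v\in V$. Apply Lemma \ref{lem:emp}(a) to the deterministic space $\{v\eta:v\in V\}$. It yields $Z'$ with $\E Z'^2\lesssim\sqrt T/n$ and
\[
|P_n(h\eta)|\le Z'\sqrt{P(h^2\eta^2)}\lesssim TZ'^2+T\,Pd+P\zeta^2.
\]
Together with \eqref{eq:known}, these bounds give $\E|P_n(g\eta)|\lesssim T(\sqrt T/n+\sigma_T(G))$, which proves the first claim. For the second, take $T=(1+\sum_i\theta_i^p)^{2/(2p+1)}$ and use \eqref{eq:moment}.
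\end{proof}

\end{document}
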